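\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
{\theorembodyfont{\rmfamily}\newtheorem{example}[theorem]{Example}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}

\begin{document}

\title{Orders and Degrees of Multimagic Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
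\maketitle

\begin{abstract}
\noindent We determine, for every large order $m$, the highest degree of a normal
multimagic square of order $m$, up to a relative error $O(\log\log m/\log m)$.
The same formula holds for perfect multimagic hypercubes of fixed dimension and large degree.
We also prove that the known divisibility conditions for an $n$-multimagic square are
sufficient from order $(2+o(1))2^n$ on, where the constant $2$ is best possible,
and that the least odd order is $(\sqrt2+o(1))2^n$.
\end{abstract}

\section*{Introduction}
In 1891 Pfeffermann published a magic square of order 8 which stays magic when its entries
are squared. Tarry's square of order 128, from 1905, survives cubing as well (see \cite{Boyer}
for the history). This paper is about the question which orders go with which powers.

An $m\times m$ matrix is $n$-multimagic if, for each $j=1,\dots,n$, the $j$-th powers of its
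entries have the same sum along all rows, all columns and both diagonals. We call $m$ the order
and $n$ the degree. All our squares are normal, that is, their entries are $1,\dots,m^2$,
and we assume $m\ge2$. The highest degree occurring in order $m$ is denoted by $\nu(m)$.

Derksen, Eggermont and van den Essen \cite{DEE} were the first to reach every degree.
Their main theorem gives an $n$-multimagic square of order $q^n$ for $n\ge3$ and every
prime $q\ge2n-1$. They also obtained perfect multimagic hypercubes, and the necessary condition
\begin{equation}\label{adm}
p^{v_p(m)+1}>n+1\quad\mbox{for all primes }p\mid m,
\end{equation}
where $v_p(m)$ is the exponent of $p$ in $m$. We call $m$ admissible if (\ref{adm}) holds.
Zhang, Chen and Lei \cite{ZCLei} allowed $q$ to be a prime power, and further families are
given in \cite{ChenLi,ZC,ZCLi}. For general $n$ these constructions need orders of size
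at least $(2n-1)^n$, with special factorizations. Flores \cite{Flores} reaches all orders
$m>2n(n+1)$ with distinct entries, but his squares are not required to be normal.

Here we treat all large orders. For a prime $p$ put
$$\kappa_p(m)=\begin{cases}p^{v_p(m)+1}&\mbox{if }p\mid m,\\[2pt]
(p-1)\log(2m)/\log p&\mbox{if }p\nmid m,\end{cases}
\qquad\mbox{and let }\ \kappa(m)=\min_p\kappa_p(m).$$
Our main result (Theorem~\ref{main}) is that, for an absolute constant $C$ and all large $m$,
an $n$-multimagic square of order $m$ exists whenever
$$n+1\le\Bigl(1-C\,\frac{\log\log m}{\log m}\Bigr)\kappa(m).$$
None exists if $n+1\ge\kappa(m)$ (Proposition~\ref{nec}), and the relative gap between
these two statements cannot be replaced by one of smaller order (Proposition~\ref{gap}).
In section~\ref{cubes} we extend the theorem to perfect hypercubes of any dimension $d$,
for $n\ge9^d$. The function $\kappa$ does not depend on $d$.

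For odd $m$ we get much more. Theorem~\ref{sharp} gives a necessary and a sufficient
lower bound for an admissible odd order, and the two agree up to a factor $1+o(1)$.
It follows that the least odd order is $(\sqrt2+o(1))2^n$, and that the largest admissible
order which does not occur is $(2+o(1))2^n$. The least order of all, for squares and for perfect
hypercubes, is determined in Theorem~\ref{least} up to a factor $\exp(O((\log n)^{3/2}))$.
Its logarithm is $\sqrt{\frac12n\log n}+(\frac12+o(1))\sqrt n$.
We do not find the exact value of $\nu(m)$ for every $m$, and our existence results
say nothing about small orders.

We fill the square at random and then repair it with small configurations planted in advance.
This is an instance of the absorbing method \cite{RRS}. The use of short relations and a dual
lattice is close in spirit to Kuperberg, Lovett and Peled \cite{KLP}.
The obstruction for primes not dividing $m$ adapts an argument of Boyd \cite{Boyd}
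for polynomials with coefficients $\pm1$. That a high zero at 1 forces zeros at other
roots of unity is also a theme of Bombieri and Vaaler \cite{BV}.

\section{Preliminaries}\label{prelim}
Fix a dimension $d\ge2$; for squares $d=2$. Put
$$k=n+1,\quad N=m^d,\quad M=m^{d-1},\quad I=\{0,1,\dots,N-1\}.$$
By the binomial theorem we may subtract 1 from all entries, so from now on the entries are
the elements of $I$. In sections \ref{prelim}--\ref{cubes} we assume that $m$ is large in terms of
$d$ and that $k\le(\log m)^2$. This restriction costs nothing: some prime of size $O(\log m)$
does not divide $m$, so $\kappa(m)\le(\log m)^2$. Implied constants depend only on $d$. We set
$$K=\lceil(\log m)^6\rceil,\quad Z=K^{3^d},\quad W=\lfloor m/Z^6\rfloor,\quad
\delta=Z^7/m,\quad \eps=\frac{\log\log m}{\log m}.$$

For $A\subseteq I$ we identify $\R^A$ with the space of polynomials
$F=\sum_{x\in A}F[x]z^x$. Norms refer to coefficients, and for a function $a$ on $I$ we put
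$\langle a,F\rangle=\sum_x a(x)F[x]$. Between polynomials, $\equiv$ denotes congruence
modulo $(z-1)^k$. Let $\cP$ be the space of real polynomials in $x$ of degree at most $n$.
Then $F\equiv0$ if and only if $\langle P,F\rangle=0$ for all $P\in\cP$.

The polynomial of a line is the sum of $z^x$ over its entries $x$. So a square is
$n$-multimagic if and only if the polynomials of its rows, columns and diagonals are all
congruent to
$$\tau=G/M,\qquad\mbox{where }G=\sum_{x\in I}z^x.$$

\begin{lemma}\label{short}\mbox{}\\
i) There is a polynomial $U=\sum_{j<K}u_jz^j\equiv0$ with $u_0=1$ and all $u_j\in\{0,\pm1\}$.\\
ii) There are a set $X\subset I$ with $|X|<K$ and a linear map $\gamma:\R^I\to\R^X$ such that
$\gamma(F)\equiv F$ for all $F$, and each $\gamma(z^x)$ has coefficients in $\{0,\pm1\}$.
\end{lemma}
\begin{proof}
Take any $K$ elements of $I$. For the subsets of this set, the vector of power sums of degrees
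$0,\dots,n$ takes at most $N^{k^2}<2^K$ values. So two subsets have the same vector, and the
set supports a nonzero polynomial $\equiv0$ with coefficients in $\{0,\pm1\}$.
For i) apply this to $\{0,\dots,K-1\}$ and divide by the lowest term. For ii) let $X$ be a maximal
set supporting no such polynomial. Put $\gamma(z^x)=z^x$ for $x\in X$. For $x\notin X$
there is such a polynomial on $X\cup\{x\}$, and we solve it for $z^x$.
\end{proof}

\noindent We fix $U$, $X$ and $\gamma$. Note that $\|\gamma(F)\|_\infty\le\|F\|_1$.

\begin{definition}
A function $a:I\to\Z$ is a test sequence if there is a $P\in\cP$ with $|a(x)-P(x)|\le\delta$
for all $x\in I$. We call $H\in\R^I$ unobstructed if $\langle a,H\rangle\in\Z$ for every test
sequence $a$.
\end{definition}

\noindent We will use the following theorem of H{\aa}stad \cite{Hastad}. If $\cL$ is a lattice of
rank $r$ and $y\in\R\cL\setminus\cL$, then the dual lattice contains a vector $\xi\ne0$ with
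$$\dist(\xi\cdot y,\Z)/\|\xi\|_2\ \ge\ \dist(y,\cL)/(6r^2+1).$$

\begin{lemma}\label{round}
Let $H_1,\dots,H_l$ be unobstructed, with sum $G$. Then there are $t_1,\dots,t_l\in\Z^X$ with sum
$\gamma(G)$ such that $t_i\equiv H_i$ and $\|t_i-\gamma(H_i)\|_\infty\le W/2$ for all $i$.
\end{lemma}
\begin{proof}
We show that for every unobstructed $H$ there is a $t\in\Z^X$ with $t\equiv H$ and
$\|t-\gamma(H)\|_\infty\le3K^3/\delta\le W/4$. The lemma follows by applying this to the
partial sums $H_1+\dots+H_i$, with $t=\gamma(G)$ for $i=l$, and taking differences.

The functions $\binom xj$ with $j\le n$ are test sequences. So
$F=\sum_{j\le n}\langle\binom xj,H\rangle(z-1)^j$ has integer coefficients, and $F\equiv H$.
Let $\cL$ be the lattice of elements of $\Z^X$ which are $\equiv0$. Then
$y=\gamma(H-F)\in\R\cL$, and it suffices to prove $\dist(y,\cL)\le3K^3/\delta$.
If $y\notin\cL$, H{\aa}stad's theorem gives a dual vector $\xi$ with $\xi\cdot y\notin\Z$ and
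$\|\xi\|_2\dist(y,\cL)\le3K^2$.

As $\cL$ is a direct summand of $\Z^X$, some $b\in\Z^X$ defines the same functional on $\cL$ as
$\xi$. Then $b-\xi$ is orthogonal to $\cL$, so it is the restriction to $X$ of some $P\in\cP$.
Define $a:I\to\Z$ by $a(x)=b\cdot\gamma(z^x)$. We have
$$|a(x)-P(x)|=|\xi\cdot\gamma(z^x)|\le K\|\xi\|_2,\qquad
\langle a,H-F\rangle=\xi\cdot y\notin\Z.$$
Since $H$ is unobstructed, $a$ is not a test sequence. Hence $K\|\xi\|_2>\delta$, which gives the bound.
\end{proof}

\begin{lemma}\label{flow}
Every abelian group $\Gamma$ of order $M$ has a set $S$ of at most $2\log_2M$ nonzero elements
with the following property. Any $e:\Gamma\to\Z$ with $\sum_i e(i)=0$ and $|e|\le W$ can be made
zero by moving, for each $i\in\Gamma$ and $s\in S$, an integer amount between $0$ and $2W$ from $i$ to $i+s$.
\end{lemma}
\begin{proof}
Write $\Gamma$ as a product of cyclic groups and choose a generator $g$ of each. Let $S$ consist of the
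elements $2^jg$ with $2^j$ less than the order of $g$. Every element of $\Gamma$ is the sum of a subset of $S$.
For $A\subseteq\Gamma$ the function $h(t)=|(A+t)\setminus A|$ is subadditive and has mean
$|A|(M-|A|)/M$. So the number of arcs $i\to i+s$ leaving $A$ is
$$\sum_{s\in S}h(s)\ge\max_t h(t)\ge\tfrac12\min(|A|,M-|A|)\ge\frac1{2W}\sum_{i\in A}e(i).$$
Now apply the integral max-flow min-cut theorem.
\end{proof}

\noindent We recall two more inequalities. By Hoeffding's inequality \cite{Hoeffding}, a sum of independent
random variables with values in $[-b_i,b_i]$ deviates from its mean by $u$ or more with probability at most
$2\exp(-u^2/(2\sum b_i^2))$. The same bound holds, with all $b_i=1$, for a sample without replacement
from a finite population in $[-1,1]$. By Markov's inequality, a polynomial $Q$ of degree at most $r$
satisfies $\max|Q'|\le(3r^2/N)\max|Q|$ on $[0,N-1]$.

\section{A construction with switches}\label{constr}
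Let $R$ be a commutative ring with $m$ elements. We index the cells by $R^d$ and fix a surjective linear form
$\lambda:R^d\to R$. Its fibres are called levels, and $\Gamma=\ker\lambda$ has order $M$.
Let $\cV$ be a nonempty set of fewer than $3^d$ vectors $\bv$ for which $\lambda(\bv)$ is a unit.
The cosets of $R\bv$, $\bv\in\cV$, are called $\cV$-lines. Each of them meets each level exactly once.

Two functions $R^d\to\Z[z]$ are equivalent, written $\sim$, if their sums along every $\cV$-line are
congruent. A filling of the cells is viewed as the function with value $z^x$ in the cell containing $x$.
The indicator function of a cell $c$ is $\one_c$.

\begin{definition}
Let $x\in I$, and let $\bw\in R^d$ satisfy $\lambda(\bw)\ne0$. A switch at the cell $c$ is a collection of
disjoint pairs of filled cells $\{c',c'+\bw\}$, with $c'\in c+\sum_{\bv\in\cV}R\bv$, such that exchanging the two
entries in every pair is equivalent to adding $(z^x-1)(\one_{c+\bw}-\one_c)$.

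A battery of type $(\rho,\bw,x)$ is a filling of at most $Z$ entire levels which is a disjoint union of
switches, one at each cell of level $\rho$.
\end{definition}

\noindent A switch at $c$ need not occupy the cell $c$ itself.

\begin{lemma}\label{battery}
Suppose that at most $m/Z^3$ levels and at most $N/Z^3$ numbers are in use. Then a battery of any given type
can be built on unused levels from distinct unused numbers.
\end{lemma}
\begin{proof}
Let $\cV=\{\bv_1,\dots,\bv_h\}$. Let $J$ be the set of $\bj=(j_1,\dots,j_h)$ for which
$u_\bj=u_{j_1}\cdots u_{j_h}\ne0$; thus $|J|\le K^h\le Z/2$. Put
$$e(\bj)=\sum_i j_iK^{i-1}<Z/2,\qquad b_\bj=\sum_i s_{i,j_i}\bv_i,$$
where $s_{i,0}=0$ and the other $s_{i,j}\in R$ will be chosen below. For integers $y,t$ for which all exponents
lie in $I$ we have
$$\sum_{\bj\in J}u_\bj\,z^{y+te(\bj)}\one_{c+b_\bj}\sim0.$$
Indeed, terms which differ only in $j_i$ lie on one line in direction $\bv_i$, and they add up to
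a monomial times $U(z^{tK^{i-1}})$, which is $\equiv0$. Taking $y=x$ and $y=0$, at the cells $c$ and $c+\bw$, we get
$$(z^x-1)(\one_{c+\bw}-\one_c)\sim-\sum_{\bj\ne0}u_\bj\bigl(z^{x+te(\bj)}-z^{t'e(\bj)}\bigr)
\bigl(\one_{c+b_\bj+\bw}-\one_{c+b_\bj}\bigr).$$
Each term on the right is the effect of exchanging the numbers $x+te(\bj)$ and $t'e(\bj)$, if they are placed in the
cells $c+b_\bj$ and $c+b_\bj+\bw$ in the appropriate order. It remains to make all cells and numbers distinct.

Choose the $s_{i,j}$, $j\ne0$, independently and uniformly. Then $\lambda(b_\bj-b_{\bj'})$ is uniform whenever
$\bj\ne\bj'$. So the levels $\rho+\lambda(b_\bj)$ and $\rho+\lambda(b_\bj+\bw)$, $\bj\ne0$, are distinct and unused with
probability at least $1-Z^{-2}-Z^2/m>0$. Fix such a choice. As $c$ runs through level $\rho$, the switches fill
these levels exactly.

Now choose $t$ and $t'$ for one cell $c$ after another. For each $y\in I$ there are at least $\lfloor(N-1)/Z\rfloor$
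values $t\ne0$ for which all $y+te(\bj)$ lie in $I$. At any stage at most $2N/Z^3$ numbers are in use, and each excludes
at most $Z/2$ values. So a choice is always possible.
\end{proof}

\noindent In particular we can build any $ZW$ batteries, avoiding two given levels and $2M$ given numbers.
Together they occupy at most $m/Z^4$ levels.

Suppose that some levels are filled, partly by batteries. A block is a battery, or a single filled level outside
the batteries. To shuffle is to translate the blocks by independent uniformly random elements of $\Gamma$.
After shuffling, each battery is still a battery of the same type, and each filled cell contains a uniformly random
entry of its level.

The next theorem is the construction for squares. The matrix $Y$ in it controls how even and odd entries are
distributed. Except in Theorem~\ref{sharp} we take $Y=0$, and then the hypothesis just says that $\tau$ is unobstructed.

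\begin{theorem}\label{square}
Let $d=2$. Let $Y$ be a real $m\times m$ matrix with total sum $0$ and entries of absolute value at most $1-1/K$.
Suppose that $\tau+\sigma g$ is unobstructed whenever $\sigma$ is a row sum or a column sum of $Y$ and
$g\in\R^I$ satisfies $g\equiv0$ and $g(-1)=1$. Then there is an $n$-multimagic square of order $m$.
\end{theorem}
\begin{proof}\\
i) We will prove that any filling of the two diagonals with distinct elements of $I$ can be completed to a normal square
in which all rows and columns have polynomial $\equiv\tau$. This is enough. Apply it once with arbitrary diagonals.
From the result take two rows if $m$ is even, and a row and a column if $m$ is odd. Use these as diagonals, with the common
entry in the centre if $m$ is odd, and apply it again.

ii) Take $R=\Z/m\Z$ and $\lambda(i,j)=j-i$, where $(i,j)$ is the cell in row $i$ and column $j$. The main diagonal is level 0.
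Fill levels 0 and 1 with $2m$ numbers which include those prescribed for the diagonals.

Let $S\subset\Z/m\Z$ be as in Lemma~\ref{flow}. For each $s\in S$ and $x\in X$ build $2W+6$ batteries of type $(0,(s,0),x)$ with
$\cV=\{(0,1)\}$. Their switches are called row switches. The one at $(i,i)$ lies in rows $i$ and $i+s$. It moves $z^x-1$ from row
$i$ to row $i+s$ and does not change the polynomial of any other row or of any column. Build column switches in the same way,
with the coordinates interchanged. The total number of batteries is less than $ZW$.

iii) Let $f$ be the largest even integer not exceeding $(1-1/Z)m$. So far at most $2+m/Z^4$ levels are filled. We can therefore
set aside $f$ empty levels, whose cells we call free, and $fm/2$ pairs $\{2y,2y+1\}$ of unused numbers. Fill all other empty
levels with the remaining numbers.

Permute the rows and the columns of $Y$ independently at random, and write $\sigma_\ell$ for the sum of the permuted matrix
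along the row or column $\ell$. Give the free cells independent random signs, the sign in $(i,j)$ having mean $(m/f)Y_{ij}$.
This is possible since $f\ge(1-1/K)m$. Apply Hoeffding's inequality, first to the permutations and then to the signs.
It shows that there is an outcome in which, for every $\ell$, the signs in $\ell$ add up to $\sigma_\ell+O(m^{2/3})$. We fix this outcome.

iv) Let $E_+$ and $E_-$ be the sums of $z^x$ over the even and the odd numbers set aside. Put $g_0=(E_+-E_-)/(fm)$, so that
$g_0(-1)=1=\|g_0\|_1$. For $P\in\cP$, Markov's inequality gives $\max_{[0,N-1]}|P|\le2\max_I|P|$, and then
$$|\langle P,g_0\rangle|\le\tfrac12\max_{[0,N-1]}|P'|\le(3n^2/N)\max_I|P|.$$
By the Hahn--Banach theorem there is a $g_1\in\R^I$ with $g_1\equiv g_0$ and $\|g_1\|_1\le3n^2/N$.
Then $g=(g_0-g_1)/(1-g_1(-1))$ satisfies $g\equiv0$, $g(-1)=1$ and $\|g-g_0\|_1=O(n^2/N)$.
By hypothesis all $H_\ell=\tau+\sigma_\ell g$ are unobstructed. Their sum over the rows is $G$, and so is their sum over the columns.

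v) The number of free cells of each sign is $fm/2+O(m^{5/3})$. Assign the even numbers set aside to the sign $+$ and the odd
ones to the sign $-$, and then reassign $O(m^{5/3})$ of them so that the counts match. Distribute each class uniformly at random
over the cells with its sign, and shuffle the levels which are not free.

A cell with sign $\pm$ has expected value $2E_\pm/(fm)$, up to an error of 1-norm $O(m^{-1/3})$. So, up to an error of 1-norm
$O(m^{2/3})$, the polynomial $F_\ell$ of the line $\ell$ has expectation
$$\frac{G-E_+-E_-}m+\frac{f+\sigma_\ell}2\cdot\frac{2E_+}{fm}+\frac{f-\sigma_\ell}2\cdot\frac{2E_-}{fm}
=\tau+\sigma_\ell g_0.$$
Each coefficient of $\gamma(F_\ell)$ is a sum of two samples without replacement from $\{0,\pm1\}$ and of independent
contributions of the blocks, each bounded by $Z$. By Hoeffding's inequality there is an outcome with
\begin{equation}\label{close}
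\|\gamma(F_\ell)-\gamma(H_\ell)\|_\infty=O(m^{2/3})\quad\mbox{for all rows and columns }\ell.
\end{equation}

vi) Let $\Omega$ be the union of levels 0 and 1 and the second diagonal. Permute the entries within $\Omega$ so that both diagonals
are as prescribed, and discard the switches which meet $\Omega$. Every row and column has at most three cells in $\Omega$.
So (\ref{close}) still holds, and for each $i$, $s$ and $x$ at least $2W$ row switches and $2W$ column switches remain.

Apply Lemma~\ref{round} to the polynomials $H_i$ of the rows, and put $e_i=\gamma(F_i)-t_i\in\Z^X$. Then $\|e_i\|_\infty\le W$ and
$\sum_ie_i=0$. Moreover $e_i$ vanishes at $z=1$, so $e_i=\sum_{x\in X}e_i[x](z^x-1)$. Apply Lemma~\ref{flow} to $i\mapsto e_i[x]$
for each $x$, and carry out the moves with row switches. Row $i$ now has polynomial $\equiv F_i-e_i\equiv t_i\equiv\tau$.
Finally correct the columns in the same way. This affects neither the row polynomials nor the diagonals.
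\end{proof}

\section{Finding the test sequences}\label{tests}
To use Theorem~\ref{square} we need to know the test sequences. We show that they satisfy a linear recurrence of a very
restricted kind. Let $T$ be the shift, $(Ta)(x)=a(x+1)$. Let $\Phi_q$ be the $q$-th cyclotomic polynomial, $\varphi$ Euler's
function and $\Lambda$ von Mangoldt's function.

\begin{lemma}\label{rec}
Every test sequence extends to an integer linear recurrence sequence $a$ whose minimal polynomial has the form
$D=\prod_{q<K}\Phi_q^{e_q}$. Write $a(x)=\sum_\zeta\zeta^xP_\zeta(x)$, where $\deg P_\zeta=e_q-1$ if $\zeta$ has order $q$.
Suppose that $e_q\ge1$, and that $q>1$ or $e_1>k$. Then for $\zeta$ of order $q$ the constant $P_\zeta^{(e_q-1)}$ has absolute
value at most $(2\delta)^{e_q}$.
\end{lemma}
\begin{proof}
Let $|a-P|\le\delta$ on $I$, with $P\in\cP$. If $z^xU(z^t)\in\R^I$, then
$\langle a,z^xU(z^t)\rangle=\langle a-P,z^xU(z^t)\rangle$ is an integer of absolute value at most $K\delta<1$. So it is zero.
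The case $t=1$ shows that $a$ extends to an integer sequence with $U(T)a=0$. Its minimal polynomial $D$ divides $U$, so $D\in\Z[z]$.

For $1\le t\le K$ the sequence $U(T^t)a$ is killed by $U(T)$ and vanishes at $0,\dots,K-1$. Hence it is zero, and $D$ divides $U(z^t)$.
If $D(\zeta)=0$, then $\zeta,\zeta^2,\dots,\zeta^K$ are therefore roots of $U$. As $\deg U<K$ and $U(0)\ne0$, it follows that $\zeta$
is a root of unity of order less than $K$.

Write $a(x)-P(x)=\sum_\zeta\zeta^xQ_\zeta(x)$, where $Q_1=P_1-P$ and $Q_\zeta=P_\zeta$ otherwise. There are fewer than $K$ terms,
each of degree less than $K$. Let $A=|Q_{\zeta_0}(x_0)|$ be the maximum of all $|Q_\zeta|$ on $[0,N-1]$.
We average $\zeta_0^{-x}(a(x)-P(x))$ over $2K^3$ consecutive elements $x\in I$ within distance $2K^3$ of $x_0$.
By Markov's inequality, replacing all $Q_\zeta(x)$ by $Q_\zeta(x_0)$ changes the average by at most $6K^6A/N\le A/4$.
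For $\zeta\ne\zeta_0$ we have $|1-\zeta/\zeta_0|\ge4/K^2$, so the average of $(\zeta/\zeta_0)^x$ has absolute value at most $1/(4K)$.
Hence $\delta\ge A-A/4-A/4$, that is, $A\le2\delta$.

Markov's inequality now gives $|Q_\zeta^{(e_q-1)}|\le2\delta(3K^2/N)^{e_q-1}\le(2\delta)^{e_q}$. Under the hypothesis of the lemma
this derivative equals $P_\zeta^{(e_q-1)}$.
\end{proof}

\noindent Note that $\langle a,F\rangle=(F(T)a)(0)$ depends only on $F$ modulo $D$.

\begin{proposition}\label{mult}
In Lemma~\ref{rec} we have $e_1\le k$, and for every prime $p$ and every multiple $q$ of $p$
$$e_q\,\varphi(q)\le(1+O(\eps))\,\frac{k\log p}{\log(2m)}.$$
\end{proposition}
\begin{proof}
Put $\omega_q=e_q\varphi(q)$ and $L=-\log(2\delta)=(1+O(\eps))\log(2m)$. Suppose that $e=e_q\ge1$, and that $q>1$ or $e_1>k$.
For $\zeta$ of order $q$, apply the operator $D(T)/(T-\zeta)$ to $a$ and evaluate at 0. The result is
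$$\zeta^{e-1}P_\zeta^{(e-1)}\,\Phi_q'(\zeta)^e\prod_{r\ne q}\Phi_r(\zeta)^{e_r}\ne0.$$
It is also a polynomial in $\zeta$ whose coefficients are integers independent of $\zeta$. So its product over all $\zeta$ of order $q$
is a nonzero integer.

The number $\Phi_q'(\zeta)$ divides $q$ in $\Z[\zeta]$. For $r>r'$ the resultant of $\Phi_r$ and $\Phi_{r'}$ has absolute value
$p^{\varphi(r')}$ if $r/r'$ is a power of a prime $p$, and 1 otherwise \cite{Apostol}. Taking logarithms, and using Lemma~\ref{rec} and
$\varphi(qs)\ge\varphi(q)\varphi(s)$, we obtain
\begin{equation}\label{key}
L\,\omega_q\le\omega_q\log q+\sum_{s\mid q}\Lambda(s)\,\omega_{q/s}+\sum_{s<K}\frac{\Lambda(s)}{\varphi(s)}\,\omega_{qs}.
\end{equation}
This is trivially true if $e_q=0$. For $q<K$ the coefficients on the right add up to $O(\log K)$, so to at most $\eta L$ for some
$\eta=O(\eps)$. We use (\ref{key}) three times.

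i) Let $\omega=\max_q\omega_q$. Then $\omega_q\le\eta\omega$ for $q>1$. If $e_1>k$ this also holds for $q=1$, which is absurd.
So $e_1\le k$. It follows that $\omega\le k$, and that $\omega_q\le\eta k$ for $q>1$.

ii) For $q>1$ the coefficient of $\omega_1$ in (\ref{key}) is $\Lambda(q)$. So $\omega_q\le k\Lambda(q)/L+\eta^2k$. Since
$\eta^2L=o(1)$, this proves the proposition if $q$ is not a prime power. It also gives $\omega_q\le2k\log p/L$ for all multiples $q$ of $p$.

iii) If $q$ is a power of $p$, then every index other than 1 which occurs on the right of (\ref{key}) is a multiple of $p$.
Hence $\omega_q\le(1+2\eta)k\log p/L$.
\end{proof}

\begin{corollary}\label{unob}
There is a constant $C=C(d)$ such that $\tau$ is unobstructed whenever $k\le(1-C\eps)\kappa(m)$.
\end{corollary}
\begin{proof}
Let $a$ be a test sequence, with minimal polynomial $D$. We must show that $M$ divides $\langle a,G\rangle$.

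First we prove that $e_q\ge1$ implies $q\mid m$. Let $p^b\mid q$ with $b\ge1$. If $p\nmid m$, then Proposition~\ref{mult} gives
$p-1\le\varphi(q)\le(1+O(\eps))(1-C\eps)(p-1)$, which is false for large $C$. So $p\mid m$. The same proposition gives
$p^b\le2\varphi(q)<k<p^{v_p(m)+1}$, so $p^b\mid m$.

Now fix $p\mid m$, put $v=v_p(m)$ and write $N=p^{dv}u$. For $r\mid u$ we have $\Phi_{rp^b}=\Phi_r^{\varphi(p^b)}$ modulo $p$.
So modulo $p$ the polynomial $D$ is a product of powers of the $\Phi_r$ with $r\mid u$. By Proposition~\ref{mult} the exponent of $\Phi_r$ is
$$\sum_{b\ge0}\varphi(p^b)e_{rp^b}\le k+\frac{\log K}{\log p}\cdot\frac{2k\log p}{\log m}=(1+O(\eps))k<p^{v+1},$$
again for large $C$. Hence $D$ divides $(z^u-1)^{p^{v+1}-1}$ modulo $p$. Modulo $p$ this polynomial divides each of the $(d-1)v$ factors in
$$G=\frac{z^{up^{v+1}}-1}{z-1}\ \prod_{j=v+1}^{dv-1}\frac{z^{up^{j+1}}-1}{z^{up^j}-1}.$$
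So each factor lies in the ideal $(p,D)$ of $\Z[z]$, and $G\in(p^{(d-1)v},D)$. Therefore $p^{(d-1)v}$ divides $\langle a,G\rangle$.
\end{proof}

\noindent Combining this with Theorem~\ref{square} for $Y=0$ we get our main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all sufficiently large $m$, and all $n\ge1$ with
$$n+1\le\Bigl(1-C\,\frac{\log\log m}{\log m}\Bigr)\kappa(m),$$
there exists a normal $n$-multimagic square of order $m$.
\end{theorem}

\section{Perfect multimagic hypercubes}\label{cubes}
A line in $\{0,\dots,m-1\}^d$ is a sequence of $m$ distinct cells along which each coordinate is constant, runs up from 0 to $m-1$,
or runs down from $m-1$ to 0. A normal hypercube is perfect $n$-multimagic if the polynomial of every line is $\equiv\tau$.
For $d=3$ this agrees with the definition in \cite{DEE}.

An exchange of two entries now disturbs lines in many directions. We deal with this by first replacing the error with an equivalent
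one on few levels. The tool is Szemer\'edi's cube lemma \cite{Sz}, in the following form.

\begin{lemma}\label{cube}
Let $h<3^d$. There is a set $B\subset R$ with $|B|<2m^{1-2^{-h}}$ which has the following property. For each $\rho\notin B$ there are
$r_1,\dots,r_h\in R$ such that the $2^h$ elements $\rho+\sum_{i\in A}r_i$, $A\subseteq\{1,\dots,h\}$, are distinct, and those with
$A\ne\emptyset$ lie in $B$.
\end{lemma}
\begin{proof}
Call such a set of $2^h$ distinct elements a cube. After changing signs of the $r_i$, any of its elements can play the role of $\rho$.
So a maximal set $B$ containing no cube has the required property.

Suppose that $|B|\ge2m^{1-2^{-h}}$. Put $B_0=B$ and $B_i=B_{i-1}\cap(B_{i-1}-r_i)$, where $r_i$ is not one of the at most $3^h$ combinations
of $r_1,\dots,r_{i-1}$ with coefficients $0,\pm1$. The sum of $|B_{i-1}\cap(B_{i-1}-r)|$ over all $r$ is $|B_{i-1}|^2$. So, inductively,
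we can achieve $|B_i|\ge|B_{i-1}|^2/(2m)\ge2m^{1-2^{i-h}}$ for $i\le h$. Any element of $B_h$ gives a cube in $B$, a contradiction.
\end{proof}

\begin{theorem}\label{hyper}
Let $d\ge2$. If $m$ is sufficiently large, $n\ge9^d$ and $n+1\le(1-C(d)\eps)\kappa(m)$, then there exists a normal perfect
$n$-multimagic $d$-dimensional hypercube of order $m$.
\end{theorem}
\begin{proof}\\
i) For $p\mid m$ we have $p^{v_p(m)+1}>9^d$, so $p^{v_p(m)}>3^d$. Let $R$ be the product of the finite fields of orders $p^{v_p(m)}$.
Choosing one element at a time in each field, we find $\lambda_1,\dots,\lambda_d\in R$ whose nontrivial combinations with coefficients
$0,\pm1$ are all units. Put $\lambda(c)=\sum\lambda_ic_i$, and let $\cV=\{\bv_1,\dots,\bv_h\}$ consist of the nonzero vectors with entries $0,\pm1$.

The involution $\rho\mapsto1-\rho$ has at most one fixed point. So, as in \cite{DEE}, we can identify $R$ with $\{0,\dots,m-1\}$ in such
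a way that this involution reverses the order. Then every line is a $\cV$-line.

ii) Take $B$ from Lemma~\ref{cube}. For a cell $c$ in a level $\rho\notin B$ put
$c_A=c+\sum_{i\in A}r_i\lambda(\bv_i)^{-1}\bv_i$, with the $r_i$ belonging to $\rho$. Pairing $A$ with $A\cup\{i\}$ shows that
$$\one_c\sim\sum_{A\ne\emptyset}(-1)^{|A|+1}\one_{c_A}.$$
Making this replacement for all such $c$ defines a linear map $f\mapsto f'$ on functions $R^d\to\Z$. It preserves line sums and the total
sum, and it commutes with translation by $\Gamma$. The function $f'$ is supported on the levels in $B$. Its value at a cell of level $b\in B$
is a signed sum of $L_b\ge1$ values of $f$, taken in distinct levels, and $\sum_bL_b\le2^hm$. Put $W_b=\lceil Z\sqrt{L_b}\,\rceil$.
By the Cauchy--Schwarz inequality
$$\sum_{b\in B}W_b\le2Z\sqrt{2^hm|B|}\le W/2.$$

iii) Fix a level $\rho_0\notin B$, vectors $\bw_b$ with $\lambda(\bw_b)=\rho_0-b$, and a vector $\bw$ with $\lambda(\bw)=1$.
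Take $S\subset\Gamma$ from Lemma~\ref{flow}. For each $x\in X$ build
\begin{itemize}
\item $2W_b+1$ batteries of type $(b,\bw_b,x)$, for each $b\in B$;
\item $2W$ batteries of each of the types $(\rho_0,\bw,x)$ and $(\rho_0+1,s-\bw,x)$, for each $s\in S$.
\end{itemize}
These are fewer than $ZW$ batteries. Fill the other levels with the other numbers, and shuffle.

If the cell $c$ contains $y$, let $f_x(c)$ be the coefficient of $z^x$ in $\gamma(z^y)$. The filling is equivalent to the function
$1+\sum_{x\in X}(z^x-1)f_x$. In this expression a switch for $x$ moves one unit of $f_x$ from one cell to another.
The total sum of $f_x$ is $M\gamma(\tau)[x]$.

The expectation $\mu_{b,x}$ of $f_x'(c)$ depends only on the level $b$ of $c$, and $\sum_b\mu_{b,x}=\gamma(\tau)[x]$.
Each block contributes at most $Z$ of the $L_b$ terms of $f'_x(c)$. By Hoeffding's inequality, $|f'_x(c)-\mu_{b,x}|\le W_b$ fails with
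probability at most $2e^{-Z/2}$. Fix an outcome in which it holds for all $c$ and $x$.

iv) From each cell $c$ of each level $b\in B$ move $f'_x(c)-\lfloor\mu_{b,x}\rfloor+W_b$ units to $c+\bw_b$. This number lies between 0 and
$2W_b+1$, so there are enough switches. What stays on level $b$ is a constant, and it is equivalent to the same constant on level $\rho_0$.
So in place of $f_x$ we now have the function which is supported on level $\rho_0$ and given there by
$$f''_x(c)=\sum_{b\in B}f'_x(c-\bw_b).$$
It has total sum $M\gamma(\tau)[x]$, and $|f''_x(c)-\gamma(\tau)[x]|\le W/2$.

v) By Corollary~\ref{unob} we may apply Lemma~\ref{round} to $M$ copies of $\tau$, indexed by the cells $c$ of level $\rho_0$.
The differences $f''_x(c)-t_c[x]$ are at most $W$ in absolute value and add up to zero. Remove them by Lemma~\ref{flow}, moving each
unit from $c$ to $c+s$ by way of $c+\bw$. The polynomial of a line which meets level $\rho_0$ in $c$ is now congruent to
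$m+\sum_xt_c[x](z^x-1)=t_c\equiv\tau$.
\end{proof}

\section{Orders}\label{orders}
We now show how close these theorems are to the truth. The case $p\mid m$ of the next proposition is due to \cite{DEE} for squares.
The case $p\nmid m$ follows Boyd's method \cite{Boyd}.

\begin{proposition}\label{nec}
If there is a normal $n$-multimagic square or perfect hypercube of order $m\ge2$, then $n+1<\kappa(m)$.
\end{proposition}
\begin{proof}
Let $F_1,\dots,F_M$ be the polynomials of the lines parallel to one axis. They are congruent to each other and have sum $G$.
So $G-MF_1\in(z-1)^k\Z[z]$.

i) Let $v=v_p(m)\ge1$. Since $G=\sum_{j\ge1}\binom Nj(z-1)^{j-1}$, the number $M$ divides $\binom Nj$ for $1\le j\le k$.
For $j=p^{v+1}$ we have $v_p\binom Nj=(d-1)v-1$. Hence $k<p^{v+1}$.

ii) Let $p\nmid m$ and let $\zeta$ have order $p$. Then $G(\zeta)$ is a unit of $\Z[\zeta]$, so it is not divisible by $M$.
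Hence some difference $F_i(\zeta)-F_j(\zeta)$ is nonzero. It is divisible by $(\zeta-1)^k$ and its conjugates have absolute value at most $2m$.
Taking norms gives $p^k\le(2m)^{p-1}$. Equality is impossible because $p\nmid m$.
\end{proof}

\noindent For $t\ge\sqrt x$ put
$$\Pi(x,t)=\prod_{p\le t}p^{\max(1,\lfloor\log x/\log p\rfloor)}.$$
A number $m$ is a multiple of $\Pi(x,t)$ if and only if $p\mid m$ and $\kappa_p(m)>x$ for all $p\le t$.
By the prime number theorem, as $x\to\infty$,
\begin{equation}\label{pnt}
\log\Pi(x,t)=t+O(t/\log t)+(1+o(1))\sqrt x.
\end{equation}
We will also use that $(t-1)/\log t$ is increasing.

\begin{proposition}\label{gap}
Theorem~\ref{main} is false for every $C<1/2$.
\end{proposition}
\begin{proof}
Let $p$ be a large prime, $t=\frac12p\log p$ and $m=\Pi(p^2-1,t)$. Then $v_p(m)=1$ and $\log m\sim t$, so $\eps\sim2/p$.
For primes $r>t$ we have $\kappa_r(m)\ge(\frac14+o(1))p^2\log p$. Hence $\kappa(m)=p^2$. It suffices to show that a square of order $m$
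has $k\le p^2-p$.

Suppose that $k>p^2-p$. As $p^p>2m$, we get $p^k>(2m)^{p-1}$. By the norm argument above all $F_i(\zeta)$ are equal, where $\zeta$ has
order $p$. Their sum is $G(\zeta)=0$, so they vanish. Thus $(z-1)^k\Phi_p$ divides $G-mF_1$. Modulo $p$, the polynomial $G$ has a zero of
order exactly $p^2-1$ at 1. So $k+p-1\le p^2-1$, a contradiction.
\end{proof}

\begin{theorem}\label{least}
Let $m_0$ be the least $m\ge2$ with $\kappa(m)>n+1$. For fixed $d\ge2$ and $n\to\infty$, the least order of a normal perfect
$n$-multimagic $d$-dimensional hypercube lies between $m_0$ and $m_0\exp(O((\log n)^{3/2}))$. Moreover
$$\log m_0=\sqrt{\tfrac12n\log n}+\bigl(\tfrac12+o(1)\bigr)\sqrt n.$$
\end{theorem}
\begin{proof}
Put $y=\sqrt{\frac12k\log k}$. For $t=y+c\sqrt k$ with $c$ fixed we have, using (\ref{pnt}),
$$\log\Pi(k,t)=y+(c+1+o(1))\sqrt k,\qquad\frac{k\log t}{t-1}=y-(c+o(1))\sqrt k.$$
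If $\kappa(m)>k$, then either $\Pi(k,t)$ divides $m$, or some prime $p\le t$ does not divide $m$ and $\log(2m)>k\log t/(t-1)$.
Taking $c=-\frac12$ gives the lower bound for $\log m_0$. For any $c>-\frac12$ and large $k$, the number $m=\Pi(k,t)$ has $\kappa(m)>k$.
This gives the upper bound.

The least order is at least $m_0$ by Proposition~\ref{nec}. Let $x=k+A\sqrt{k\log k}$, where the constant $A$ is so large that
$k\le(1-C(d)\eps)x$ for all $m\ge m_0$. Note that $m_0$ is even, since $\log_2(2m_0)<k$. Multiply $m_0$ by each prime $p\mid m_0$ with
$\kappa_p(m_0)\le x$, and by $2^b$, where $b=\lceil(x/k-1)\log_2(2m_0)\rceil=O(\log k)$. The result $m$ has the same prime divisors as $m_0$
and satisfies $\kappa(m)\ge x$. So Theorem~\ref{hyper} applies to it.

Each of the primes used has a power $p^j\in(k,x]$ with $j\ge2$. There are $O(\sqrt{\log k})$ such primes for $j=2$, and at most one for
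each $j$ with $3\le j\le\log_2x$. Since $\log p\le(\log x)/j$, we get $\log(m/m_0)=O((\log k)^{3/2})$.
\end{proof}

\noindent Finally we look at squares whose order has size about $2^n$. Let $d=2$ and let $m$ be admissible. For $p\mid m$ and $1\le j\le k$
we have $v_p\binom Nj\ge2v_p(m)-v_p(j)\ge v_p(m)$. So there is an $F\in\Z[z]$ with $F\equiv\tau$, and $F(-1)$ is well defined modulo $2^k$.
Put $\chi=G(-1)\in\{0,1\}$. Let $\alpha$ be the fractional part of $(F(-1)-\chi/m)/2^k$, and put
$$\beta=1-\alpha,\qquad\psi=\max\Bigl(\alpha,\ \beta,\ \frac{2\alpha\beta}{\alpha^2+\beta^2}\Bigr).$$
Since $2^k$ divides $mF(-1)-\chi$, the number $s=\alpha m$ is an integer. For odd $m$ it is determined by $2^ks\equiv-1\pmod m$, and so
$\alpha\ne0$. We have $1/\sqrt2\le\psi\le1$. The lower bound is attained at $\alpha=1-1/\sqrt2$ and the upper bound at $\alpha=1/2$.

\begin{theorem}\label{sharp}
Let $m$ be admissible.\\
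i) If $m$ exceeds an absolute constant and $m\ge(1+(\log m)^{-5})\,\psi\,2^{n+1}$, then there is a normal $n$-multimagic square of order $m$.\\
ii) If $\alpha\ne0$ and there is such a square, then $m+2/m\ge\psi\,2^{n+1}$.
\end{theorem}
\begin{proof}\\
i) Here $k\le\log_2(2m)$, so Proposition~\ref{mult} gives $e_q\varphi(q)\le(1+o(1))\log_2p$ for $p\mid q$. For odd $p$ we have
$\log_2p\le0.8(p-1)$. It follows that $e_2\le1$ and that $e_q=0$ for $q\ge3$. So the minimal polynomial of every test sequence divides
$(z-1)^k(z+1)$.

Let $\sigma$ be $\alpha2^k$ or $-\beta2^k$, and let $g\equiv0$ and $g(-1)=1$. Then $H=\tau+\sigma g$ satisfies $H\equiv F$ and
$H(-1)-F(-1)\in2^k\Z$. So $H$ is congruent modulo $(z-1)^k(z+1)$ to $F+j(z-1)^k$ for some $j\in\Z$. Hence $H$ is unobstructed.

It remains to find a matrix $Y$ for Theorem~\ref{square} with these row and column sums. If $\alpha\le1/2$, put $\theta=\alpha/\beta$ and take
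$$Y=\frac{\psi2^k}m\begin{pmatrix}\theta(2/\psi-\theta)&\theta-1/\psi\\ \theta-1/\psi&-1\end{pmatrix},$$
where the entries stand for constant blocks and the two groups of indices have sizes $\beta m$ and $\alpha m$. The line sums are $\alpha2^k$
in the first group and $-\beta2^k$ in the second, so the total is 0. The four displayed entries lie in $[-1,1]$, because
$1\le1/\psi\le1+\theta$ and $2\theta/\psi\le1+\theta^2$. By hypothesis $\psi2^k/m\le1-1/K$. If $\alpha>1/2$, interchange $\alpha$ and
$\beta$ and change the sign of $Y$.

ii) Replace each entry $x$ of the square by $(-1)^x$. The sum of row $i$ is $F_i(-1)=\chi/m+(\alpha-j_i)2^k$, with integers $j_i$ which add
up to $s$. The $s$ largest $j_i$ add up to at least $s$. Call the corresponding rows low and the others high. The low rows have total at most
$s(1/m-\beta2^k)$, and the high rows have total at least $(m-s)\alpha2^k$. As all entries are $\pm1$ and $0<s<m$, we get
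$\beta2^k\le m+1/m$ and $\alpha2^k\le m$.

The same holds for the columns. Subtract the total of the low columns from that of the high rows. The cells in both cancel, and
$(m-s)^2+s^2$ cells remain. Therefore
$$2\alpha\beta m2^k-1\le(\alpha^2+\beta^2)m^2.$$
Since $\alpha^2+\beta^2\ge1/2$, this gives the third inequality needed.
\end{proof}

\begin{corollary}
As $n\to\infty$, the largest admissible order for which no normal $n$-multimagic square exists is $(2+o(1))2^n$, and the least odd
order for which one exists is $(\sqrt2+o(1))2^n$.
\end{corollary}
\begin{proof}
By Theorem~\ref{sharp} and the bounds on $\psi$ it suffices to find, for fixed $c>0$ and $\alpha_0\in(0,1)$, odd admissible orders
$m\sim c2^k$ with $\alpha\to\alpha_0$. Put $u=2k+1$. Consider the $m$ with $um\equiv1$ modulo $2^{\lceil k/2\rceil}$ and $m\equiv1$ modulo
all odd primes up to $\sqrt k$. They are odd and admissible, and they form an arithmetic progression with difference $Q=2^{k/2+o(k)}$.
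As $2^k$ divides $(1-um)^2$, we have
$$F(-1)\equiv m^{-1}\equiv2u-u^2m\pmod{2^k}.$$
Let $m$ run through the progression from $c2^k$ to $(c+2/u^2)2^k$. Then $\alpha$ goes round the whole circle $\R/\Z$, in steps of size $o(1)$.
\end{proof}

\section{Examples}

\begin{example}
(Powers of two.) For large $v$ the minimum in $\kappa(2^v)$ is attained at $p=3$. Theorem~\ref{main} and Proposition~\ref{nec} give
$$\nu(2^v)=\frac{2\log2}{\log3}\,v+O(\log v).$$
The squares of order $q^n$ with $q\ge2n-1$ only reach degree $O(v/\log v)$ in this order.
\end{example}

\begin{example}
(Prime orders.) For primes $m$, Theorem~\ref{sharp} gives
$$\log_2m-2-o(1)\le\nu(m)\le\log_2m-\tfrac12+o(1),$$
and often the exact value. For instance, $\nu(m)=j-1$ if $j$ is large and $1.01\cdot2^j\le m\le1.41\cdot2^j$.
\end{example}

\begin{example}
(Order 11.) Part ii) of Theorem~\ref{sharp} holds for small orders too. For $m=11$ and $n=3$ we have $s=2$ and $\psi=9/11$.
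So $\psi2^4=144/11$ exceeds $m+2/m=123/11$, and there is no 3-multimagic square of order 11. This recovers a result of Boyer and Trump
\cite{Boyer}.
\end{example}

\end{document}
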